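\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ad}{\mathfrak{A}}
\newcommand{\Q}{\mathcal{Q}}

\title[The best constant in the noncommutative Doob inequality]
{Exact values and asymptotics of the best constant in the noncommutative Doob inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Junge extended Doob's maximal inequality to noncommutative martingales, and Junge and Xu showed that its best constant \(d_p\) has order \((p-1)^{-2}\) as \(p\to1\). The classical value \(p/(p-1)\) is known to be correct for \(p\ge2\), whereas for \(1<p<2\) only the order of growth had been determined. We prove that \((p-1)^2d_p\to4/\pi^2\) as \(p\to1\). We also prove that \(d_p=\cos^{-2}(\pi/(2p))\) whenever the conjugate exponent is \(2^k\) or \(3\cdot2^{k-1}\) with \(k\ge1\); for example, \(d_{3/2}=4\). For the other \(p\in(1,2)\), we obtain this formula up to a factor \(1.06\). The proofs use the Gram block matrix of a sum of positive operators, two estimates for the trace of a cube, and recursions which double and triple the exponent. Corresponding results follow for the noncommutative Stein inequality.
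\end{abstract}

\maketitle

\section{Introduction}

Let \(\M\) be a von Neumann algebra with a faithful normal finite trace \(\tau\). Let \(\M_1\subset\dots\subset\M_N\) be unital von Neumann subalgebras, with trace-preserving conditional expectations \(\E_1,\dots,\E_N\). Junge's noncommutative Doob inequality \cite{Junge2002} states that, for \(1<p<\infty\), each positive \(x\in L_p(\M)\) admits a positive \(y\in L_p(\M)\) with
\begin{equation}\label{eq:doob}
    \E_jx\le y\quad(1\le j\le N),\qquad \norm{y}_p\le d_p\norm{x}_p .
\end{equation}
With \(1/p+1/q=1\), its dual form is
\begin{equation}\label{eq:dual}
    \Bigl\|\sum_{j=1}^N\E_ja_j\Bigr\|_q\le\delta_q\Bigl\|\sum_{j=1}^Na_j\Bigr\|_q,
    \qquad a_j\in\M,\quad a_j\ge0 .
\end{equation}
We take \(d_p\) and \(\delta_q\) to be the least constants valid for all algebras and all filtrations. Then \(d_p=\delta_q\); see \cite{Junge2002} and \cite[Section~2]{JungeXu2007}. Clearly \eqref{eq:dual} also holds for \(q=1\), with \(\delta_1=1\).

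For commutative algebras, the best constant in \eqref{eq:dual} is \(q\). Sukochev and Zhou \cite{SukochevZhou2025} proved that \(\delta_q=q\) for \(1\le q\le2\). For large \(q\) the classical value is far from correct. Building on Randrianantoanina's weak type estimate \cite{Randrianantoanina2002}, Junge and Xu \cite{JungeXu2005} showed that \(\delta_q\) has order \(q^2\). Jiao, Os\k{e}kowski and Wu \cite{JOW2018} later recovered this order from good-\(\lambda\) inequalities. These results leave open the value of \(\delta_q\) for \(q>2\). As far as we know, it had not been found for any such \(q\), and it was not known whether \(\delta_q/q^2\) converges.

Put
\[
    c_q=\frac1{\sin^2(\pi/(2q))}=\frac1{\cos^2(\pi/(2p))},
    \qquad
    \Q=\{2^k,\ 3\cdot2^{k-1}:k\ge1\}=\{2,3,4,6,8,12,\dots\}.
\]
We determine the asymptotic constant, and the constant itself on \(\Q\).

\begin{theorem}\label{thm:main}
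The best constants \(d_p=\delta_q\) have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item \(\delta_q/c_q\to1\) as \(q\to\infty\). Equivalently,
    \[
        \lim_{p\downarrow1}\,(p-1)^2d_p=\frac4{\pi^2}.
    \]
    \item \(\delta_q=c_q\) for every \(q\in\Q\). In particular,
    \[
        d_{3/2}=4,\qquad d_{4/3}=4+2\sqrt2,\qquad d_{6/5}=8+4\sqrt3 .
    \]
    \item \(c_q\le\delta_q\le1.06\,c_q\) for every real \(q\ge2\).
\end{enumerate}
\end{theorem}

The upper bounds in \textup{(ii)} and \textup{(iii)} are obtained in Section \ref{sec:exact}, and the upper bound in \textup{(i)} in Section \ref{sec:large}. Section \ref{sec:sharpness} contains the lower bound and the consequences for Stein's inequality. We expect that \(\delta_q=c_q\) for all \(q\ge2\), but we do not prove this outside \(\Q\).

Our argument shares some features with the treatment of positive exponents in the paper of Li and Zhou \cite{LiZhou2026} on Audenaert's complementary McCarthy inequality. They compute \(\Tr(A+B)^q\) from the Gram block matrix of \(A^{1/2}\) and \(B^{1/2}\), and compare this matrix with its off-diagonal part; the block formulation goes back to Audenaert \cite{Audenaert2006}. They reach large exponents from a single estimate for the cube, which they prove by separating positive and negative parts and passing to diagonal entries. Like them, we single out the cube. We work with the \(N\) summands \(b_j=\E_ja_j\) and their Gram matrix
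\[
    G=\bigl[b_i^{1/2}b_j^{1/2}\bigr]_{i,j=1}^N .
\]
The upper triangular part of \(G\) is controlled by another instance of \eqref{eq:dual}, with exponent \(q/2\). This recursion plays a role similar to that of the superposition of hinge functions in \cite{LiZhou2026}. For part \textup{(i)}, we show in addition that the exponent can be tripled with asymptotically no loss.

Doubling the exponent is an old device. It was used by Cotlar \cite{Cotlar1955} for the Hilbert transform, by Gohberg and Krein \cite{GohbergKrein1970} for Volterra operators, and by Pisier and Xu \cite{PisierXu1997} and Junge \cite{Junge2002} for noncommutative martingales. The lower bound uses the triangular truncation example of \cite{JungeXu2005}. Long \cite{Long2026} has recently shown that triangular truncation has norm \(1/\sin(\pi/r)\) on the Schatten class \(S_r\). In our setting, that result concerns one particular filtration, and we do not use it.

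Traces are not normalized, and \(\norm{X}_r=(\tau|X|^r)^{1/r}\). The letter \(\tau\) also denotes the trace \(\tau\otimes\Tr\) on \(M_N(\M)\). We write \(\re X=(X+X^*)/2\), and \(H=H_+-H_-\) for self-adjoint \(H\). Given positive \(a_1,\dots,a_N\in\M\), we always put
\begin{equation}\label{eq:notation}
    b_j=\E_ja_j,\qquad A=\sum_{j=1}^Nb_j,\qquad Z=\sum_{j=1}^Na_j .
\end{equation}
Finally, \(\kappa_r=\delta_{r/2}^{1/2}\) for \(r\ge2\).

\section{Preliminaries}\label{sec:prelim}

We use standard facts about noncommutative \(L_r\)-spaces, \(1\le r<\infty\); see \cite{FackKosaki1986,PisierXu2003}. These are H\"older's inequality, complex interpolation, the monotonicity of \(\norm{\cdot}_r\) on positive elements, and the contractivity of conditional expectations and pinchings. We also need McCarthy's inequality \cite{McCarthy1967,FackKosaki1986},
\begin{equation}\label{eq:mccarthy}
    \sum_j\norm{X_j}_r^r\le\Bigl\|\sum_jX_j\Bigr\|_r^r,\qquad X_j\ge0 .
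\end{equation}
Interpolation of \eqref{eq:dual} is due to Junge \cite{Junge2002}. We include a proof because no constant may be lost.

\begin{lemma}\label{lem:interpolation}
Let \(1\le q_0<q_1<\infty\), \(0<\theta<1\), and \(1/q=(1-\theta)/q_0+\theta/q_1\). Then
\[
    \delta_q\le\delta_{q_0}^{1-\theta}\delta_{q_1}^{\theta}.
\]
\end{lemma}

\begin{proof}
By continuity and homogeneity, we may suppose that \(Z\) is invertible and \(\norm{Z}_q=1\). For \(0\le\re z\le1\), put
\[
    \alpha(z)=q\Bigl(\frac{1-z}{q_0}+\frac z{q_1}\Bigr),\qquad
    X=Z^{(\alpha(z)-1)/2},\qquad
    \Phi(z)=\sum_j\E_j(Xa_jX).
\]
The function \(\Phi\) is bounded and analytic, and \(\Phi(\theta)=A\). Complete positivity of the \(\E_j\) gives
\[
    \begin{pmatrix}B&\Phi(z)\\ \Phi(z)^*&C\end{pmatrix}\ge0,
    \qquad
    B=\sum_j\E_j(Xa_jX^*),\quad C=\sum_j\E_j(X^*a_jX).
\]
Hence \(\Phi(z)=B^{1/2}WC^{1/2}\) for a contraction \(W\in\M\). If \(\re z=l\in\{0,1\}\), then \(XZX^*=X^*ZX=Z^{q/q_l}\) has norm one in \(L_{q_l}\). Therefore \(B\), \(C\), and \(\Phi(z)\) have norm at most \(\delta_{q_l}\) in \(L_{q_l}\). Complex interpolation completes the proof.
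\end{proof}

Let \(\N=M_N(\M)\). Let \(e_1,\dots,e_N\) be its diagonal matrix units, and put \(P_j=e_1+\dots+e_j\). The upper triangular part and the diagonal part of \(X\in\N\) are
\[
    T(X)=\sum_jP_jXe_j,\qquad \Delta(X)=\sum_je_jXe_j .
\]
Thus
\begin{equation}\label{eq:split}
    X+\Delta(X)=T(X)+T(X^*)^*,
\end{equation}
and in particular
\begin{equation}\label{eq:realpart}
    X\le2\re T(X)\qquad\text{if }X\ge0 .
\end{equation}

Let \(\N_j\) consist of the matrices over \(\M_j\) whose \((i,k)\) entry vanishes unless \(i=k\) or \(\max\{i,k\}\le j\). These algebras form a filtration of \(\N\), and \(P_j\) is central in \(\N_j\). The conditional expectation \(\EE_j\) onto \(\N_j\) applies \(\E_j\) to the allowed entries and deletes the others.

Let \(\Ad\) be the space of upper triangular matrices in \(\N\) whose \(j\)th column has entries in \(\M_j\) for every \(j\). Equivalently, \(F\in\Ad\) if \(Fe_j\in P_j\N_j\) for every \(j\). In this case \(FP_j\in\N_j\). For \(F\in\Ad\) and \(r\ge2\), define
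\[
    \nu_r(F)=\inf\Bigl\{\Bigl\|\sum_jx_j\Bigr\|_{r/2}^{1/2}:
    \ x_j\in\N,\ x_j\ge0,\ \EE_jx_j\ge Fe_jF^*\Bigr\}.
\]
A family \((x_j)\) occurring here is called admissible for \(F\). One example is \(x_j=Fe_jF^*\). Note that \(\nu_r(tF)=t\nu_r(F)\) for \(t>0\).

\begin{lemma}\label{lem:adapted}
Let \(F,V\in\Ad\), \(r\ge2\), and \(1/r=1/r_1+1/r_2\) with \(r<r_1,r_2<\infty\). Then
\begin{equation}\label{eq:nu-basic}
    \norm{F}_r\le\kappa_r\nu_r(F),\qquad \norm{\Delta(F)}_r\le\nu_r(F).
\end{equation}
Moreover, \(T(V^*F)\in\Ad\) and
\begin{equation}\label{eq:nu-module}
    \nu_r\bigl(T(V^*F)\bigr)\le\norm{V}_{r_1}\nu_{r_2}(F).
\end{equation}
Consequently,
\begin{equation}\label{eq:leibniz}
    \norm{V^*F}_r\le(\kappa_r+1)
    \bigl(\norm{V}_{r_1}\nu_{r_2}(F)+\norm{F}_{r_2}\nu_{r_1}(V)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let \((x_j)\) be admissible for \(F\). Then \(FF^*=\sum_jFe_jF^*\le\sum_j\EE_jx_j\). Applying \eqref{eq:dual} to the filtration \((\N_j)\) gives the first inequality in \eqref{eq:nu-basic}. The second follows from \eqref{eq:mccarthy}, since
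\[
    \norm{\Delta(F)}_r^r=\sum_j\norm{e_jFe_j}_r^r
    \le\sum_j\norm{Fe_jF^*}_{r/2}^{r/2}
    \le\sum_j\norm{x_j}_{r/2}^{r/2}
    \le\Bigl\|\sum_jx_j\Bigr\|_{r/2}^{r/2}.
\]

Put \(S=T(V^*F)\). Then \(Se_j=(VP_j)^*Fe_j\in P_j\N_j\), so \(S\in\Ad\). Because \(P_j\) is central in \(\N_j\) and \(VP_j\in\N_j\),
\[
    \EE_j(V^*x_jV)\ge P_j\,\EE_j(V^*x_jV)\,P_j
    =(VP_j)^*\,\EE_j(x_j)\,VP_j\ge Se_jS^* .
\]
Thus \((V^*x_jV)\) is admissible for \(S\). By H\"older's inequality,
\[
    \Bigl\|\sum_jV^*x_jV\Bigr\|_{r/2}\le\norm{V}_{r_1}^2\Bigl\|\sum_jx_j\Bigr\|_{r_2/2},
\]
and \eqref{eq:nu-module} follows.

Finally, \eqref{eq:split} gives \(V^*F=S-\Delta(S)+T(F^*V)^*\). Estimating the three terms by \eqref{eq:nu-basic} and \eqref{eq:nu-module} proves \eqref{eq:leibniz}.
\end{proof}

\begin{lemma}\label{lem:gram}
In the notation \eqref{eq:notation}, let \(G=[b_i^{1/2}b_j^{1/2}]\in\N\), and let \(q\ge2\). Then \(G\ge0\), \(T(G)\in\Ad\), and
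\begin{equation}\label{eq:gram}
    \norm{G}_q=\norm{A}_q,\qquad
    \nu_q\bigl(T(G)\bigr)\le\norm{A}_q^{1/2}\norm{Z}_q^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{eq:crude-doubling}
    \kappa_{2q}\le2\kappa_q .
\end{equation}
\end{lemma}

\begin{proof}
Let \(U\in\Ad\) have first row \((b_1^{1/2},\dots,b_N^{1/2})\) and all other rows zero. Then \(U^*U=G\) and \(UU^*=Ae_1\), so that
\[
    \norm{G}_q=\norm{U}_{2q}^2=\norm{A}_q .
\]
The family \((a_je_1)\) is admissible for \(U\), since \(\EE_j(a_je_1)=b_je_1=Ue_jU^*\). Hence \(\nu_{2q}(U)\le\norm{Z}_q^{1/2}\), and \eqref{eq:nu-module} with \(V=F=U\) gives \eqref{eq:gram}. By \eqref{eq:realpart} and \eqref{eq:nu-basic},
\[
    \norm{A}_q\le2\norm{T(G)}_q\le2\kappa_q\norm{A}_q^{1/2}\norm{Z}_q^{1/2}.
\]
Therefore \(\kappa_{2q}^2=\delta_q\le4\kappa_q^2\).
\end{proof}

\section{Two trace inequalities for the cube}\label{sec:cube}

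The first inequality is the case \(q=3\) of Theorem \ref{thm:main}. We prove it by differentiating a cubic trace function along a path which moves the summands from \(Z\) to \(A\), one at a time.

\begin{theorem}\label{thm:cube}
In the notation \eqref{eq:notation},
\[
    \tau A^3\le64\,\tau Z^3 .
\]
\end{theorem}

\begin{proof}
For \(j-1\le t\le j\), put
\[
    X(t)=\sum_{i<j}b_i+(t-j+1)b_j,\qquad
    R(t)=(j-t)a_j+\sum_{i>j}a_i .
\]
The path \((X,R)\) is continuous and piecewise linear on \([0,N]\). It starts at \((0,Z)\) and ends at \((A,0)\). Consider
\[
    \Psi(t)=\tau\bigl(X(t)-2R(t)\bigr)^3-24\,\tau R(t)^3 .
\]
On \((j-1,j)\) we have \(X'=b_j\ge0\) and \(R'=-a_j\). Hence
\[
    \Psi'=3\,\tau\bigl[(X-2R)^2(b_j+2a_j)\bigr]+72\,\tau(R^2a_j)
    \ge6\,\tau\bigl[\bigl((X-2R)^2+12R^2\bigr)a_j\bigr].
\]
The identity
\[
    (X-2R)^2+12R^2=\tfrac34X^2+\tfrac14(X-8R)^2
\]
holds without any commutation assumption, and it gives \(\Psi'\ge\frac92\tau(X^2a_j)\). Since \(X(t)\in\M_j\),
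\[
    \tau(X^2a_j)=\tau(X^2b_j)=\tfrac13(\tau X^3)' .
\]
Thus \(\Psi'\ge\frac32(\tau X^3)'\). Integration over \([0,N]\) yields
\[
    \tau A^3+32\,\tau Z^3=\Psi(N)-\Psi(0)\ge\tfrac32\,\tau A^3,
\]
which is the assertion.
\end{proof}

The second inequality compares a self-adjoint block matrix having zero diagonal with its upper triangular part. Its scalar model is Verbitsky's inequality \cite{Verbitsky1984} between an analytic function and its real part. Only the exponents in \(\Q\) are needed, and for these we give a direct proof. The main case is again the cube.

\begin{lemma}\label{lem:triangular}
Let \(F\in M_N(\M)\) be strictly upper triangular, and let \(q\in\Q\). Then
\begin{equation}\label{eq:triangular}
    \norm{(F+F^*)_+}_q\le2\cos\Bigl(\frac{\pi}{2q}\Bigr)\norm{F}_q .
\end{equation}
\end{lemma}

\begin{proof}
Put \(H=F+F^*\) and \(K=(F^*F+FF^*)/2\). Then
\begin{equation}\label{eq:HK}
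    H^2=2K+F^2+(F^*)^2,\qquad 4K=H^2+|F-F^*|^2\ge H^2 .
\end{equation}
Since \(\tau F^2=0\), we have \(\norm{H}_2^2=2\norm{F}_2^2\). This proves the case \(q=2\).

Let \(q=3\). Expanding \(H^3\), and using \(\tau F^3=0\) and cyclicity, we find
\begin{equation}\label{eq:cubic-identity}
    \tau H^3=6\re\tau(F^2F^*)=3\,\tau(HK).
\end{equation}
Let \(\Pi\) be the support projection of \(H_+\). Consider the diagonal blocks
\[
    K_1=\Pi K\Pi,\qquad K_2=(1-\Pi)K(1-\Pi),
\]
and put \(h=\norm{H_+}_3\) and \(k_i=\norm{K_i}_{3/2}\). Contractivity of the pinching gives
\begin{equation}\label{eq:pinch}
    k_1^{3/2}+k_2^{3/2}\le\norm{K}_{3/2}^{3/2}\le\norm{F}_3^3 .
\end{equation}
By \eqref{eq:HK}, \(H_-^2\le4K_2\). Therefore \(\tau H_-^3\le4\tau(H_-K_2)\) and \(\norm{H_-}_3\le2k_2^{1/2}\). It now follows from \eqref{eq:cubic-identity} that
\begin{align*}
    h^3&=3\,\tau(H_+K_1)-3\,\tau(H_-K_2)+\tau H_-^3\\
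    &\le3\,\tau(H_+K_1)+\tau(H_-K_2)
    \le3hk_1+2k_2^{3/2}.
\end{align*}
Young's inequality gives \(3hk_1\le\frac13h^3+2\sqrt3\,k_1^{3/2}\). Together with \eqref{eq:pinch}, this shows that \(\frac23h^3\le2\sqrt3\norm{F}_3^3\). Hence \(h\le\sqrt3\norm{F}_3\), as claimed.

Finally, suppose that \eqref{eq:triangular} holds for an exponent \(q\). The matrix \(F^2\) is strictly upper triangular, and \(H^2\le2K+(F^2+(F^*)^2)_+\) by \eqref{eq:HK}. Thus
\[
    \norm{H}_{2q}^2
    \le2\norm{F}_{2q}^2+2\cos\Bigl(\frac\pi{2q}\Bigr)\norm{F^2}_q
    \le4\cos^2\Bigl(\frac\pi{4q}\Bigr)\norm{F}_{2q}^2 .
\]
So \eqref{eq:triangular} holds for \(2q\), and induction covers \(\Q\).
\end{proof}

\section{The exact exponents}\label{sec:exact}

Lemma \ref{lem:triangular} improves \eqref{eq:crude-doubling} to a recursion which the numbers \(c_q\) satisfy with equality.

\begin{theorem}\label{thm:exact}
For every \(q\in\Q\), we have \(\delta_q\le c_q\).
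\end{theorem}

\begin{proof}
Let \(G\) be the Gram matrix of Lemma \ref{lem:gram}. Put \(D=\Delta(G)\) and \(F=T(G)-D\). Then \(F\) is strictly upper triangular and
\[
    0\le G=D+F+F^*\le D+(F+F^*)_+ .
\]
Lemma \ref{lem:triangular}, followed by \eqref{eq:nu-basic} and \eqref{eq:gram}, gives
\begin{align*}
    \norm{A}_q&\le\norm{D}_q+2\cos\Bigl(\frac\pi{2q}\Bigr)\bigl(\norm{T(G)}_q+\norm{D}_q\bigr)\\
    &\le3\Bigl(\sum_j\norm{b_j}_q^q\Bigr)^{1/q}
    +2\cos\Bigl(\frac\pi{2q}\Bigr)\kappa_q\norm{A}_q^{1/2}\norm{Z}_q^{1/2}.
\end{align*}
Apply this estimate after replacing each pair \((\M_j,a_j)\) by \(m\) consecutive copies of \((\M_j,a_j/m)\). The sums \(A\) and \(Z\) do not change, while the first term on the right is multiplied by \(m^{1/q-1}\). Letting \(m\to\infty\), we obtain
\begin{equation}\label{eq:sharp-doubling}
    \delta_q\le4\cos^2\Bigl(\frac\pi{2q}\Bigr)\,\delta_{q/2},\qquad q\in\Q .
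\end{equation}
The double angle formula gives \(c_q=4\cos^2(\pi/(2q))\,c_{q/2}\). Moreover, \(\delta_1=1=c_1\), and \(\delta_3\le4=c_3\) by Theorem \ref{thm:cube}. The result follows by induction from these two starting values.
\end{proof}

\begin{proposition}\label{prop:all}
For every real \(q\ge2\), we have \(\delta_q\le1.06\,c_q\).
\end{proposition}

\begin{proof}
For \(0<t\le1/2\), put \(\ell(t)=\log c_{1/t}=-2\log\sin(\pi t/2)\). The point \(t=1/q\) lies in an interval \([t_0,t_1]\) with \(1/t_0,1/t_1\in\Q\) and \(t_0<t_1\le3t_0/2\). For a function \(f\), let \(\bar f\) be the affine function which agrees with \(f\) at \(t_0\) and \(t_1\). By Lemma \ref{lem:interpolation} and Theorem \ref{thm:exact},
\[
    \log(\delta_q/c_q)\le\bar\ell(t)-\ell(t).
\]
Since \(\sin(\pi t/2)\ge\sqrt2\,t\) on \([0,1/2]\),
\[
    \ell''(t)=\frac{\pi^2}{2\sin^2(\pi t/2)}\le\frac{\pi^2}{4t^2}.
\]
Thus \(\ell+\frac{\pi^2}4\log\) is concave, and so \(\bar\ell-\ell\le\frac{\pi^2}4(\log-\overline{\log})\) on \([t_0,t_1]\). The distance between the logarithm and its chord is invariant under dilation, and it increases when the interval is enlarged. With \(\mu=2\log(3/2)\), it is therefore at most
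\[
    \max_{1\le u\le3/2}\bigl(\log u-\mu(u-1)\bigr)=\mu-1-\log\mu<0.021 .
\]
It remains to note that \(\exp(0.021\,\pi^2/4)<1.06\).
\end{proof}

\section{The large exponent range}\label{sec:large}

Consecutive elements of \(\Q\) have ratio at least \(4/3\), so interpolation alone does not determine the limit of \(\delta_q/q^2\). We need a second recursion.

By \eqref{eq:crude-doubling}, the limit
\[
    \Lambda(r)=\lim_{k\to\infty}\frac{\kappa_{2^kr}}{2^kr}
\]
exists for every \(r\ge2\), because the sequence is nonincreasing. Theorem \ref{thm:exact} gives \(\kappa_{2^k}\le1/\sin(\pi/2^k)\), and hence
\begin{equation}\label{eq:Lambda-two}
    \Lambda(2)\le\frac1\pi .
\end{equation}
The next proof rests on the observation that a nearly extremal family almost attains equality in two successive doublings. This provides elements of \(\Ad\) which behave like \(G\) and \(G^2\) when tested against a high power of \(G\). Their product then behaves like \(G^3\).

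\begin{lemma}\label{lem:tripling}
For every \(r\ge2\), we have \(\Lambda(3r)\le\Lambda(r)\).
\end{lemma}

\begin{proof}
Put \(L=\Lambda(3r)\); we may suppose that \(L>0\). Let \(s=3\cdot2^kr\). All limits below are taken as \(k\to\infty\). By the definition of \(L\),
\begin{equation}\label{eq:three-levels}
    \frac{\kappa_{2s}}{2s}\to L,\qquad
    \frac{\kappa_{s}}{s}\to L,\qquad
    \frac{\kappa_{s/2}}{s/2}\to L .
\end{equation}
Recall that \(\kappa_{2s}^2=\delta_s\). For each \(k\), we can therefore choose an algebra, a filtration, and positive elements \(a_j\) such that \(\norm{A}_s=1\) and \(\varepsilon=\norm{Z}_s^{1/2}\) satisfies \(\varepsilon\kappa_{2s}\to1\). Then
\begin{equation}\label{eq:epsilon}
    2sL\varepsilon\to1 .
\end{equation}
Let \(G\) be the corresponding Gram matrix, so that \(\tau G^s=1\). Put
\[
    F=2\,T(G),\qquad V=2\,T(F^*F).
\]
Both matrices belong to \(\Ad\). By Lemmas \ref{lem:adapted} and \ref{lem:gram}, together with \eqref{eq:three-levels} and \eqref{eq:epsilon},
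\begin{equation}\label{eq:FV-bounds}
\begin{aligned}
    \nu_s(F)&\le2\varepsilon,
    &\norm{F}_s&\le\kappa_s\nu_s(F)\le1+o(1),\\
    \nu_{s/2}(V)&\le2\norm{F}_s\nu_s(F)\le(4+o(1))\varepsilon,\quad
    &\norm{V}_{s/2}&\le\kappa_{s/2}\nu_{s/2}(V)\le1+o(1).
\end{aligned}
\end{equation}

In the Hilbert space \(L_2(\N)\), consider
\[
    \xi=G^{s/2},\qquad \eta=FG^{s/2-1},\qquad \zeta=VG^{s/2-2}.
\]
We have \(\norm{G^\beta}_{s/\beta}=1\) for \(0<\beta\le s\). Hence \(\norm{\xi}_2=1\), and H\"older's inequality gives
\[
    \norm{\eta}_2\le\norm{F}_s\le1+o(1),\qquad
    \norm{\zeta}_2\le\norm{V}_{s/2}\le1+o(1).
\]
By \eqref{eq:realpart}, \(\re F\ge G\) and \(\re V\ge F^*F\). The first of these inequalities yields
\[
    \re\tau(\xi^*\eta)=\tau\bigl(G^{s-1}\re F\bigr)\ge\tau G^s=1 .
\]
In particular, \(\norm{\eta}_2\ge1\). The second then yields
\[
    \re\tau(\xi^*\zeta)=\tau\bigl(G^{s-2}\re V\bigr)
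    \ge\tau\bigl(G^{s-2}F^*F\bigr)=\norm{\eta}_2^2\ge1 .
\]
Consequently,
\[
    \norm{\eta-\xi}_2^2\le\norm{\eta}_2^2-1\to0,\qquad
    \norm{\zeta-\xi}_2^2\le\norm{\zeta}_2^2-1\to0 .
\]
It follows that \(\tau(G^{s-3}V^*F)=\tau(\zeta^*\eta)\to1\). Since \(G^{s-3}\) has norm one in the dual of \(L_{s/3}\), we get
\[
    \norm{V^*F}_{s/3}\ge1-o(1).
\]
On the other hand, \eqref{eq:leibniz} with \(r_1=s/2\) and \(r_2=s\), combined with \eqref{eq:FV-bounds}, gives
\[
    \norm{V^*F}_{s/3}\le(\kappa_{s/3}+1)(6+o(1))\varepsilon .
\]
Comparing the last two estimates and using \eqref{eq:epsilon}, we obtain
\[
    \kappa_{s/3}+1\ge(1-o(1))\,L\,\frac s3 .
\]
As \(s/3=2^kr\), this means that \(\Lambda(r)\ge L\).
\end{proof}

\begin{theorem}\label{thm:large}
We have
\[
    \limsup_{q\to\infty}\frac{\delta_q}{q^2}\le\frac4{\pi^2}.
\]
\end{theorem}

\begin{proof}
Fix \(\lambda>1\). Since \(\log_23\) is irrational, its nonnegative integer multiples are dense modulo one. Hence there is an integer \(m\) such that the set
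\[
    S=\{2^k3^i:\ k\ge1,\ 0\le i\le m\}
\]
meets \([r,\lambda r]\) for all sufficiently large \(r\). By Lemma \ref{lem:tripling} and \eqref{eq:Lambda-two}, \(\Lambda(2\cdot3^i)\le1/\pi\) for each \(i\). Only finitely many values of \(i\) occur, so \(\kappa_s\le\lambda s/\pi\) for all sufficiently large \(s\in S\).

For large \(r\), choose \(s_0,s_1\in S\) with \(r/\lambda\le s_0\le r\le s_1\le\lambda r\). Lemma \ref{lem:interpolation} gives
\[
    \kappa_r\le\max\{\kappa_{s_0},\kappa_{s_1}\}\le\frac{\lambda^2r}{\pi}.
\]
Since \(\lambda>1\) was arbitrary, \(\limsup_{r\to\infty}\kappa_r/r\le1/\pi\). Now use \(\delta_q=\kappa_{2q}^2\).
\end{proof}

\section{Sharpness and Stein's inequality}\label{sec:sharpness}

For \(1<r<\infty\), let \(\gamma_r\) be the best constant in the noncommutative Stein inequality of Pisier and Xu \cite{PisierXu1997},
\[
    \Bigl\|\Bigl(\sum_j|\E_jx_j|^2\Bigr)^{1/2}\Bigr\|_r
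    \le\gamma_r\Bigl\|\Bigl(\sum_j|x_j|^2\Bigr)^{1/2}\Bigr\|_r,
    \qquad x_j\in\M .
\]
The lower bounds for \(\gamma_r\) and \(\delta_q\) come from the same example, which is that of Junge and Xu \cite{JungeXu2005}. We combine it with the standard transference from the circle; compare \cite{NeuwirthRicard2011}.

\begin{proposition}\label{prop:lower}
For \(r\ge2\),
\begin{equation}\label{eq:lower}
    \frac1{\sin(\pi/r)}\le\gamma_r\le\kappa_r .
\end{equation}
In particular, \(\delta_q\ge c_q\) for every \(q\ge1\).
\end{proposition}

\begin{proof}
The second inequality follows from the Kadison--Schwarz inequality \(|\E_jx_j|^2\le\E_j|x_j|^2\).

For the first, use the filtration \((\N_j)\) of Section \ref{sec:prelim} with \(\M=\C\). Given \(W\in M_N(\C)\), put \(x_j=e_jW^*\). Then \(\EE_jx_j=e_jT(W)^*\), and therefore
\[
    \sum_j|x_j|^2=WW^*,\qquad \sum_j|\EE_jx_j|^2=T(W)T(W)^* .
\]
Hence \(\norm{T(W)}_r\le\gamma_r\norm{W}_r\).

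Let \(f\) be a trigonometric polynomial, and let \(W_N(f)=[\hat f(j-i)]_{i,j=1}^N\). Then \(T(W_N(f))=W_N(P_+f)\), where \(P_+\) is the Riesz projection onto the nonnegative frequencies. The operator norm of \(W_N(f)\) is at most \(\norm{f}_\infty\). For each positive integer \(k\), the diagonal entries of \(|W_N(f)|^{2k}\) are equal to \(\int_{\mathbb T}|f|^{2k}\), with a number of exceptions that is bounded in \(N\). Polynomial approximation of \(t^{r/2}\) on \([0,\norm{f}_\infty^2]\) therefore gives
\[
    \frac1N\Tr|W_N(f)|^r\to\int_{\mathbb T}|f|^r .
\]
The same holds for \(P_+f\), so \(\norm{P_+f}_r\le\gamma_r\norm{f}_r\). By a theorem of Gohberg and Krupnik \cite{GohbergKrupnik1968}, the norm of \(P_+\) on \(L_r(\mathbb T)\) is at least \(1/\sin(\pi/r)\); Hollenbeck and Verbitsky \cite{HollenbeckVerbitsky2000} showed that it equals this number. This proves \eqref{eq:lower}. Taking \(r=2q\) gives the last assertion.
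\end{proof}

The function \(t\mapsto t^{-1}\sin^2t\) is strictly increasing on \((0,\pi/4]\). Thus \(c_q>q\) for all \(q>2\), and the classical constant fails for every such exponent.

\begin{proposition}\label{prop:stein}
If \(r/2\in\Q\) and \(1/r+1/r'=1\), then
\[
    \gamma_r=\gamma_{r'}=\frac1{\sin(\pi/r)}.
\]
Moreover, \(\gamma_r/r\to1/\pi\) as \(r\to\infty\).
\end{proposition}

\begin{proof}
The map \((x_j)\mapsto(\E_jx_j)\) is self-adjoint for the pairing \(\sum_j\tau(y_j^*x_j)\), so \(\gamma_r=\gamma_{r'}\). The remaining assertions follow from \eqref{eq:lower} and Theorems \ref{thm:exact} and \ref{thm:large}.
\end{proof}

\section{Conclusion}

Proposition \ref{prop:lower} gives \(\delta_q\ge c_q\). Since \(c_q/q^2\to4/\pi^2\), Theorem \ref{thm:large} then proves part \textup{(i)} of Theorem \ref{thm:main}. Parts \textup{(ii)} and \textup{(iii)} follow in the same way from Theorem \ref{thm:exact} and Proposition \ref{prop:all}. The orders of growth found by Junge and Xu for the Doob and Stein inequalities are thereby replaced by the asymptotic formulas \(\delta_q\sim4q^2/\pi^2\) and \(\gamma_r\sim r/\pi\), and both constants are known exactly for infinitely many exponents.

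The equality \(\delta_q=c_q\) remains open for real \(q>2\) outside \(\Q\).

\begin{thebibliography}{99}

\bibitem{Audenaert2006}
K.~M.~R. Audenaert,
\emph{A norm compression inequality for block partitioned positive semidefinite matrices},
Linear Algebra Appl. \textbf{413} (2006), 155--176.

\bibitem{Cotlar1955}
M.~Cotlar,
\emph{A unified theory of Hilbert transforms and ergodic theorems},
Rev. Mat. Cuyana \textbf{1} (1955), 105--167.

\bibitem{FackKosaki1986}
T.~Fack and H.~Kosaki,
\emph{Generalized \(s\)-numbers of \(\tau\)-measurable operators},
Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{GohbergKrein1970}
I.~C. Gohberg and M.~G. Krein,
\emph{Theory and Applications of Volterra Operators in Hilbert Space},
Transl. Math. Monogr. 24, Amer. Math. Soc., Providence, 1970.

\bibitem{GohbergKrupnik1968}
I.~C. Gohberg and N.~Ya. Krupnik,
\emph{Norm of the Hilbert transformation in the \(L_p\) space},
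Funct. Anal. Appl. \textbf{2} (1968), 180--181.

\bibitem{HollenbeckVerbitsky2000}
B.~Hollenbeck and I.~E. Verbitsky,
\emph{Best constants for the Riesz projection},
J. Funct. Anal. \textbf{175} (2000), 370--392.

\bibitem{JOW2018}
Y.~Jiao, A.~Os\k{e}kowski and L.~Wu,
\emph{Noncommutative good-\(\lambda\) inequalities},
arXiv:1805.07057.

\bibitem{Junge2002}
M.~Junge,
\emph{Doob's inequality for non-commutative martingales},
J. Reine Angew. Math. \textbf{549} (2002), 149--190.

\bibitem{JungeXu2005}
M.~Junge and Q.~Xu,
\emph{On the best constants in some non-commutative martingale inequalities},
Bull. London Math. Soc. \textbf{37} (2005), 243--253.

\bibitem{JungeXu2007}
M.~Junge and Q.~Xu,
\emph{Noncommutative maximal ergodic theorems},
J. Amer. Math. Soc. \textbf{20} (2007), 385--439.

\bibitem{LiZhou2026}
X.~Li and B.~Zhou,
\emph{A negative exponent range for Audenaert's complementary McCarthy trace inequality},
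arXiv preprint, 2026.

\bibitem{Long2026}
Z.~Long,
\emph{Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections},
arXiv:2610.10158.

\bibitem{McCarthy1967}
C.~A. McCarthy,
\emph{\(c_p\)},
Israel J. Math. \textbf{5} (1967), 249--271.

\bibitem{NeuwirthRicard2011}
S.~Neuwirth and \'E.~Ricard,
\emph{Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group},
Canad. J. Math. \textbf{63} (2011), 1161--1187.

\bibitem{PisierXu1997}
G.~Pisier and Q.~Xu,
\emph{Non-commutative martingale inequalities},
Comm. Math. Phys. \textbf{189} (1997), 667--698.

\bibitem{PisierXu2003}
G.~Pisier and Q.~Xu,
\emph{Non-commutative \(L^p\)-spaces},
Handbook of the Geometry of Banach Spaces, Vol.~2, North-Holland, Amsterdam, 2003, 1459--1517.

\bibitem{Randrianantoanina2002}
N.~Randrianantoanina,
\emph{Non-commutative martingale transforms},
J. Funct. Anal. \textbf{194} (2002), 181--212.

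\bibitem{SukochevZhou2025}
F.~Sukochev and D.~Zhou,
\emph{Noncommutative sharp dual Doob inequalities},
arXiv preprint, 2025.

\bibitem{Verbitsky1984}
I.~E. Verbitsky,
\emph{Estimate of the norm of a function in a Hardy space in terms of the norms of its real and imaginary parts},
Amer. Math. Soc. Transl. (2) \textbf{124} (1984), 11--15.

\end{thebibliography}

\end{document}
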